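# Sharp Nitsche inequalities under an upper curvature bound

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let an annulus of conformal modulus $L$ be mapped by a harmonic homeomorphism onto a geodesic annulus with radii $a<b$. If the curvature is nonpositive, we prove the sharp inequality $b/a\ge\cosh L$, with equality only for the Euclidean Nitsche map. In the hyperbolic plane we show that the maximal modulus is $\frac2N\log b+O(1)$ as $b\to\infty$, where $N$ is the least integer $\ge3$ with $\sinh a<\cot(\pi/N)$. This determines a coefficient left open by Kalaj. Under a positive curvature bound we obtain the sharp inequality in an explicit range.

## 1. Introduction

Let $M$ be a smooth Riemannian surface with Gaussian curvature $K$, and let $p\in M$. Assume that $\exp_p$ maps the open disc of radius $b$ diffeomorphically onto the geodesic ball $B_b$. Let $(\rho,\theta)$ be geodesic polar coordinates, and put $A(a,b)=\{a<\rho<b\}$ for $0<a<b$.

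An annulus $\{r_1<|z|<r_2\}$ is conformal to the cylinder
$$C_L=(0,L)\times\mathbb R/2\pi\mathbb Z,\qquad L=\log(r_2/r_1).$$
Throughout, **$u:C_L\to A(a,b)$ is a harmonic homeomorphism.** After scaling, an upper curvature bound is $-1$, $0$ or $1$.

### Known results

In the Euclidean plane, Nitsche conjectured that $b/a\ge\cosh L$. This was proved by Iwaniec, Kovalev and Onninen [6]. Deng, Li, Liu and Ma [3] recently gave another proof and settled the Euclidean problem in all dimensions. Both proofs use the linearity of the Laplace equation.

For variable curvature, the main theorem of Kalaj [8] states that
$$b-a\ge\tfrac12S(a)L^2,\tag{1}$$
where $S(a)=\sinh a$, $a$ or $\sin a$ for the bounds $-1$, $0$ or $1$. The third case needs a correction; see Section 7.

For the hyperbolic plane $\mathbb H^2$, let $L_*(a,b)$ be the supremum of the admissible $L$. Kalaj [9] recently proved that radial maps are extremal for sufficiently thin annuli, as conjectured in [7], but not for large $b$. For complete simply connected surfaces with $K\le-1$, he gave an explicit improvement of (1) and proved
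$$L\le\sqrt{2/(\sinh a\cosh a)}+C\log(2+b-a),$$
with an unspecified absolute constant $C$. Using the maps of [5] and [12], he also proved the following lower bound [9, §4.2]. If $N\ge3$ is an integer and $\sinh a<\cot(\pi/N)$, then
$$L_*(a,b)\ge\frac2N\log b-C(a,N)\quad\text{for all large }b.\tag{2}$$
He left the leading coefficient of the logarithmic growth of $L_*$ open.

### New results

**Theorem 1.** *Suppose that $K\le0$ on $B_b$, and let $2\pi\alpha$ be the length of the circle $\partial B_a$. Then*
$$b^2\ge a^2+\alpha^2\sinh^2L.\tag{3}$$
*In particular, since $\alpha\ge a$,*
$$b/a\ge\cosh L.\tag{4}$$
*Equality holds in (3) or (4) if and only if $B_b$ is flat and, up to an isometry of $C_L$, the map is $\rho=a\cosh t$, $\theta=x$.*

Thus (4) is the optimal form of (1) for the curvature bound $0$, and it extends the theorem of [6] to every nonpositively curved surface. In both nonpositive cases we have $\alpha\ge S(a)\ge a$, so (3) also gives
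$$b-a\ge S(a)(\cosh L-1),$$
which is strictly stronger than (1) for every $L$.

**Theorem 2.** *Let $n\ge2$ be an integer.*

*(i) If $K\le-1$ on $B_b$ and $\sinh a>\cot(\pi/n)$, then*
$$L\le\frac2{n+1}\log^+b+C(a),\tag{5}$$
*where $C(a)$ depends only on $a$.*

*(ii) If $M=\mathbb H^2$, then (5) also holds when $\sinh a=\cot(\pi/n)$.*

*(iii) Let $N(a)$ be the least integer $N\ge3$ with $\sinh a<\cot(\pi/N)$. For every fixed $a>0$,*
$$L_*(a,b)=\frac{2}{N(a)}\log b+O(1)\qquad(b\to\infty).$$

Part (iii) follows from (i) and (ii) with $n=N(a)-1$, together with Kalaj's lower bound (2). The leading coefficient is therefore a step function of $a$, with values $\frac23,\frac24,\frac25,\dots$

**Theorem 3.** *Suppose that $K\le1$ on $B_b$ and $b\le\pi/2$. Put*
$$I(a,b)=\int_a^b\frac{dr}{\sqrt{\sin^2r-\sin^2a}}.$$
*Then $L\le2I(a,b)$. If $\tan a\ge2$, then $L\le I(a,b)$, and this bound is attained on the unit sphere.*

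We do not determine the sharp bound in Theorem 3 when $\tan a<2$, nor the bounded term in Theorem 2(iii).

## 2. Preliminaries

We use coordinates $(t,x)$ on $C_L$, with flat gradient $\nabla$ and Laplacian $\Delta$. We write
$$\langle f\rangle=\frac1{2\pi}\int_0^{2\pi}f\,dx,\qquad w=|u_t|^2+|u_x|^2,$$
and abbreviate $\rho\circ u$ and $\theta\circ u$ to $\rho$ and $\theta$.

A homeomorphism is proper. After reflecting $t$ or $x$ if necessary, we may therefore assume that $\rho\to a$ as $t\to0$ and $\rho\to b$ as $t\to L$, uniformly in $x$, and that $\langle\theta_x\rangle=1$. No extension of $u$ to the boundary is assumed.

The metric is $d\rho^2+G(\rho,\theta)^2d\theta^2$, where $G_{\rho\rho}=-KG$, $G(0,\theta)=0$ and $G_\rho(0,\theta)=1$. The radial component of the harmonic map equation is
$$\Delta\rho=GG_\rho|\nabla\theta|^2.\tag{6}$$
Sturm comparison gives $G\ge S(\rho)$ and $GG_\rho\ge S(\rho)S'(\rho)$ in each of the three cases.

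If $v(x)$ is real, smooth and $2\pi$-periodic, then $ve^{i\theta/2}$ is antiperiodic. Its frequencies lie in $\mathbb Z+\frac12$, so
$$\langle v_x^2+v^2\theta_x^2\rangle\ge\langle v_x^2+\tfrac14v^2\theta_x^2\rangle\ge\tfrac14\langle v^2\rangle.\tag{7}$$

For the rest of this section assume $K\le0$. Then $G$ increases with $\rho$, and $\rho G_\rho\ge G$ because $(\rho G_\rho-G)_\rho=-\rho KG$. By (6),
$$\tfrac12\Delta\rho^2=w+G(\rho G_\rho-G)|\nabla\theta|^2\ge w.\tag{8}$$
Hence $U(t)=\langle\rho^2\rangle$ is convex. Since $U>a^2=U(0+)$, we obtain
$$U''\ge2\langle w\rangle,\qquad U'(0+)\ge0,\qquad U'(t)\ge2\int_0^t\langle w\rangle.\tag{9}$$

For $b'<b$, the ball $\overline{B_{b'}}$ embeds isometrically in a complete simply connected surface with the same nonpositive curvature bound, that is, a Hadamard surface. To see this, extend $K(\rho,\theta)$ smoothly beyond $\rho=b'$, keeping the bound, and solve $G_{\rho\rho}=-KG$.

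On a Hadamard surface, the distance $d$ is convex on $M\times M$, and the distance to a closed convex set is convex. A convex function composed with a harmonic map is subharmonic; see [11]. We also need the following consequence of Reshetnyak's majorization theorem [10], [1].

**Majorization.** *For every closed Lipschitz curve $\gamma$ in a Hadamard surface there is a closed plane curve $\tilde\gamma$, with the same parameter and the same speed almost everywhere, such that*
$$d(\gamma(x),\gamma(y))\le|\tilde\gamma(x)-\tilde\gamma(y)|\quad\text{for all }x,y.$$

## 3. A two-point maximum principle

Part (a) of the next lemma is a form of Gromov's Wirtinger inequality [4].

**Lemma 4.** *Let $M$ be a Hadamard surface, let $\gamma:\mathbb R/2\pi\mathbb Z\to M$ be continuous, and set*
$$D_\gamma(s)=\tfrac12\big\langle d(\gamma(x+s),\gamma(x-s))\big\rangle,\qquad0\le s\le\pi.$$

*(a) If $\gamma$ is smooth, then $D_\gamma(s)\le\langle|\gamma'|^2\rangle^{1/2}\sin s$.*

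*(b) If $\gamma$ is a homeomorphism onto a geodesic circle $\partial B_a$ of length $2\pi\alpha$, then $D_\gamma(s)\le\alpha\sin s$.*

*Proof.* (a) Write the majorizing curve as $\tilde\gamma=\sum c_je^{ijx}$. Since $|\sin js|\le|j|\sin s$,
$$D_\gamma(s)^2\le\sum|c_j|^2\sin^2js\le\sin^2s\sum j^2|c_j|^2=\langle|\gamma'|^2\rangle\sin^2s.$$

(b) We first show that if $P,Q$ are joined by an arc of $\partial B_a$ of length $\sigma\in[0,2\pi\alpha]$, then
$$d(P,Q)\le2\alpha\sin\frac\sigma{2\alpha}.\tag{10}$$
Passing to the complementary arc if necessary, assume $\sigma\le\pi\alpha$. If $\sigma\ge\pi a$, then
$$d(P,Q)\le2a\le\frac{2\sigma}\pi\le2\alpha\sin\frac\sigma{2\alpha}.$$

If $\sigma<\pi a$, majorize the closed curve formed by the radius $pP$, the arc, and the radius $Qp$. Place the point corresponding to $p$ at the origin. The plane arc has length $\sigma$ and lies in $\{|z|\ge a\}$. Its endpoints $\tilde P,\tilde Q$ lie on $\{|z|=a\}$, since they are joined to $0$ by curves of length $a$. Radial projection of the arc onto this circle does not increase length. Hence
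$$d(P,Q)\le|\tilde P-\tilde Q|\le2a\sin\frac\sigma{2a}\le2\alpha\sin\frac\sigma{2\alpha},$$
because $\alpha\ge a$ and $(\sin y)/y$ decreases on $(0,\pi)$. This proves (10).

Now let $\alpha\varphi(x)$ be the arclength coordinate of $\gamma(x)$, oriented so that $\varphi$ increases. Then $\varphi(x+2\pi)=\varphi(x)+2\pi$. The function
$$\delta(x)=\tfrac12\big(\varphi(x+s)-\varphi(x-s)\big)$$
takes values in $[0,\pi]$ and has mean $s$. By (10) and Jensen's inequality, $D_\gamma(s)\le\alpha\langle\sin\delta\rangle\le\alpha\sin s$. ∎

**Proposition 5.** *Under the hypotheses of Theorem 1, the function $X(t)=\langle|u_x|^2\rangle^{1/2}$ satisfies*
$$X(t)\ge\alpha\cosh t\qquad(0<t<L).$$

The plan of estimating an interior circle by the two ends, and then differentiating at the inner end, comes from [3]. There the estimate is obtained from the Poisson representation. We replace that representation by the distance between $u$ and its reflections.

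*Proof.* Suppose first that $M$ is a Hadamard surface and that $u$ extends to a homeomorphism of the closed annuli. Fix $T\in(0,L)$ and define
$$D(t,s)=\tfrac12\big\langle d(u(t,x+s),u(t,x-s))\big\rangle\quad\text{on }[0,T]\times[0,\pi].$$
For each fixed $x$, both maps $(t,s)\mapsto u(t,x\pm s)$ are harmonic, so their distance is subharmonic in $(t,s)$. Thus $D$ is continuous on the rectangle and subharmonic inside it. It vanishes for $s=0$ and $s=\pi$. Lemma 4 gives
$$D(0,s)\le\alpha\sin s,\qquad D(T,s)\le X(T)\sin s.$$
Put
$$h(t)=\frac{\alpha\sinh(T-t)+X(T)\sinh t}{\sinh T}.$$
The function $h(t)\sin s$ is harmonic, so $D(t,s)\le h(t)\sin s$ by the maximum principle. Dividing by $s$ and letting $s\to0$ gives, for $0<t<T$,
$$h(t)\ge\langle|u_x|\rangle\ge\langle G(a,\theta)\,\theta_x\rangle=\alpha=h(0).$$
Therefore $h'(0)\ge0$, which says that $X(T)\ge\alpha\cosh T$.

In general, let $\Omega_\varepsilon=u^{-1}(A(a+\varepsilon,b-\varepsilon))$. It is bounded by two Jordan curves, on which $t$ tends uniformly to $0$ and to $L$ as $\varepsilon\to0$. Let $\tau_\varepsilon$ be the harmonic function on $\Omega_\varepsilon$ with boundary values $0$ and $L$. By the maximum principle, $\sup|\tau_\varepsilon-t|\to0$. Hence the period $p_\varepsilon$ of its conjugate $\tau_\varepsilon^*$ tends to $2\pi$.

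With suitable additive constants, the conformal uniformizations
$$\chi_\varepsilon=\frac{2\pi}{p_\varepsilon}(\tau_\varepsilon+i\tau_\varepsilon^*):\Omega_\varepsilon\to C_{L_\varepsilon}$$
therefore converge locally uniformly to the identity, and $L_\varepsilon\to L$. By Carathéodory's theorem they extend to homeomorphisms of the closures. Embedding $\overline{B_{b-\varepsilon}}$ in a Hadamard surface, we can apply the first case to $u\circ\chi_\varepsilon^{-1}$. These maps converge to $u$ in $C^1_{\rm loc}$, and the claim follows. ∎

## 4. Proof of Theorem 1

Put $Y(t)=\langle|u_t|^2\rangle^{1/2}$ and $R=\sqrt U$. Then $R>a=R(0+)$, and by the Cauchy–Schwarz inequality
$$0\le R'=\frac{\langle\rho\rho_t\rangle}R\le\langle\rho_t^2\rangle^{1/2}\le Y.\tag{11}$$
The Hopf differential
$$\Phi=|u_t|^2-|u_x|^2-2i\,u_t\cdot u_x\tag{12}$$
is holomorphic in $z=t+ix$. Its circular mean is constant, so $k=X^2-Y^2$ does not depend on $t$. We distinguish two cases.

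**Case 1: $k\le\alpha^2$.** By (9) and Proposition 5,
$$U''\ge2(X^2+Y^2)=4X^2-2k\ge2\alpha^2\cosh2t.\tag{13}$$
Integrating twice gives $U(t)\ge a^2+\alpha^2\sinh^2t$. Letting $t\to L$ proves (3).

**Case 2: $k=m^2$ with $m>\alpha$.** By (9) and (11),
$$RR''=\tfrac12U''-R'^2\ge2Y^2+m^2-R'^2\ge R'^2+m^2.$$
It follows that $(R'^2+m^2)/R^2$ is nondecreasing, and hence at least $m^2/a^2$. Thus $(\operatorname{arcosh}(R/a))'\ge m/a$, and $b\ge a\cosh(mL/a)$. Since $m/a>1$,
$$b^2-a^2\ge a^2\sinh^2(mL/a)\ge m^2\sinh^2L>\alpha^2\sinh^2L.$$

**Equality.** Equality in (4) forces equality in (3), which is possible only in Case 1. The nonnegative convex function $U-a^2-\alpha^2\sinh^2t$ then vanishes at both ends, so it vanishes identically. Thus (13) and (8) are equalities, $k=\alpha^2$, and $X=\alpha\cosh t$.

Since $u$ is open, $\nabla\theta\ne0$ on a dense set. Equality in (8) gives $\rho G_\rho=G$ on $A(a,b)$. As
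$$\rho G_\rho-G=\int_0^\rho r\,|K|\,G\,dr,$$
the ball $B_b$ is flat and $\alpha=a$.

Now $R=X=a\cosh t$ and $Y=a\sinh t=R'$. Equality in (11) gives $\theta_t=0$ and $\rho_t=(R'/R)\rho$. Since $\rho/R\to1$ as $t\to0$, we get $\rho=R$. Finally, $X=R$ gives $\langle\theta_x^2\rangle=1=\langle\theta_x\rangle^2$, so $\theta=x+\text{const}$.

Conversely, this map is a harmonic homeomorphism in the flat case and gives equality. ∎

## 5. Proof of Theorem 2(i)

The modulus of $u^{-1}(A(a,b'))$ tends to $L$ as $b'\uparrow b$. By the embedding in Section 2, we may therefore assume that $M$ is a Hadamard surface with $K\le-1$.

We shall find $n+1$ disjoint half-planes which the curve $u(T,\cdot)$ enters, with $T$ depending only on $a$. The growth of $u$ then follows from the next lemma. It is the classical Denjoy–Carleman–Ahlfors argument, in the form used by Alt, Caffarelli and Friedman [2].

**Lemma 6.** *Let $N\ge2$, $T\ge1$ and $L>T+2$. Let $v_1,\dots,v_N:C_L\to[0,b]$ be locally Lipschitz subharmonic functions such that the sets $\{v_j>0\}$ are pairwise disjoint. Suppose that $v_j\to0$ uniformly as $t\to0$ and $\max_xv_j(T,x)\ge1$ for every $j$. Then*
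$$b^2\ge2(T+1)^{-2}e^{N(L-T-2)}.$$

*Proof.* Put $y_j=\langle v_j^2\rangle$ and $E_j(t)=\int_0^t\langle|\nabla v_j|^2\rangle$. We have $\Delta v_j^2\ge2|\nabla v_j|^2$ in distributions, and $y_j\ge0=y_j(0+)$. Hence $y_j'\ge2E_j$ almost everywhere. Integrating over $(L-1,L)$ gives
$$2E_j(L-1)\le b^2.$$

By Cauchy–Schwarz, $y_j(t)\le tE_j(t)$. The sub-mean-value inequality for $v_j^2$, on a unit disc centred at a maximum point of $v_j(T,\cdot)$, gives
$$1\le2\int_0^{T+1}y_j\le(T+1)^2E_j(T+1).$$

For $t\ge T$, let $\ell_j(t)$ be the measure of $\{x:v_j(t,x)>0\}$. These sets are disjoint, and nonempty by the maximum principle. So none is the whole circle, and $\sum\ell_j\le2\pi$. Wirtinger's inequality on their components gives $y_j\le(\ell_j/\pi)^2\langle(\partial_xv_j)^2\rangle$. Thus, for almost every $t\ge T+1$,
$$2E_j\le2\langle v_j\partial_tv_j\rangle\le\frac{\ell_j}\pi E_j',\qquad\text{so}\qquad\sum_j\frac{E_j'}{E_j}\ge\sum_j\frac{2\pi}{\ell_j}\ge N^2.$$
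Integrate from $T+1$ to $L-1$ and insert the two bounds on $E_j$. ∎

### Half-planes

Below, $|\theta-\phi|$ denotes distance in $\mathbb R/2\pi\mathbb Z$. Let $\beta(r)=2\arctan e^{-r}$ be the hyperbolic angle of parallelism. It satisfies
$$\sin\beta(r)=\frac1{\cosh r},\qquad\cot\beta(r)=\sinh r,\qquad\beta(r)\le2e^{-r}.$$

Consider the complete geodesic orthogonal to the ray $\theta=\phi$ at the point $Q$ with $\rho(Q)=r$. Let $P(\phi,r)$ be the open half-plane that it bounds and that does not contain $p$. Then
$$P(\phi,r)\subset\{|\theta-\phi|<\beta(r)\}.\tag{14}$$
Indeed, let $Z\ne Q$ lie on the bounding geodesic. The angles of the comparison triangle for $pQZ$ in $\mathbb H^2$ are at least those of $pQZ$. Its angle at $Q$ is thus at least $\pi/2$, so its angle at $p$ is less than $\beta(r)$. Hence $\angle QpZ<\beta(r)$. Every segment from $p$ to a point of $P(\phi,r)$ crosses the bounding geodesic, and (14) follows.

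The set $M\setminus P(\phi,r)$ is convex and contains $\overline{B_r}$. Therefore
$$f_{\phi,r}=d\big(\cdot,\,M\setminus P(\phi,r)\big)$$
is convex and satisfies $0\le f_{\phi,r}\le(\rho-r)^+$. On the ray $\theta=\phi$ it equals $(\rho-r)^+$.

**Lemma 7.** *Let $T\ge1$ and $L>T+2$. Suppose that for every $\phi$ the curve $u(T,\cdot)$ contains a point $q$ with*
$$\rho(q)\ge a+1,\qquad|\theta(q)-\phi|+4e^{1-\rho(q)}\le\frac\pi n.\tag{15}$$
*Then $b^2\ge2(T+1)^{-2}e^{(n+1)(L-T-2)}$.*

*Proof.* Let $q_0$ maximize $\rho$ on the curve, and normalize $\theta(q_0)=0$. For $j=1,\dots,n$, choose $q_j$ satisfying (15) with $\phi=(2j-1)\pi/n$. For $0\le j\le n$, let $I_j$ be the open arc of directions with centre $\theta(q_j)$ and radius $\omega_j=2e^{1-\rho(q_j)}$.

For $j\ge1$, the arc $I_j$ lies in $(2\pi(j-1)/n,\,2\pi j/n)$, at distance at least $\omega_j\ge\omega_0$ from both endpoints. Thus $I_0,\dots,I_n$ are pairwise disjoint. By (14), so are the half-planes $P(\theta(q_j),\rho(q_j)-1)$.

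The $n+1$ functions $v_j=f_{\theta(q_j),\,\rho(q_j)-1}\circ u$ are subharmonic, are at most $\rho-a$, and take the value $1$ on $\{t=T\}$. Apply Lemma 6 with $N=n+1$. ∎

### Verification of (15)

The hypothesis of (i) says that $\delta=\frac12(\pi/n-\beta(a))$ is positive. Fix $\phi$ and set
$$F=\max_{|\psi-\phi|\le\delta}f_{\psi,a}\circ u.$$
This function is continuous and subharmonic, and $0\le F\le\rho-a$. By (14), it vanishes unless $|\theta-\phi|<\pi/n-\delta$.

On the open set $O=\{|\theta-\phi|<\delta\}$ we have $F=\rho-a$. By (6), in the sense of distributions,
$$\Delta F\ge\sinh a\cosh a\;\theta_x^2\,\mathbf 1_O.$$
On each circle, $\theta$ takes every value, so
$$\langle\theta_x^2\mathbf 1_O\rangle\ge\langle|\theta_x|\mathbf 1_O\rangle^2\ge(\delta/\pi)^2.$$
Hence $\langle F\rangle''\ge2c$, where $c=\delta^2\sinh a\cosh a/(2\pi^2)$. Since $\langle F\rangle$ is nonnegative and tends to $0$ as $t\to0$, it follows that $\langle F\rangle\ge ct^2$.

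Choose $T\ge1$ with $cT^2\ge1$ and $4e^{1-cT^2}\le\delta$. This choice depends only on $a$ and $n$, and each $a$ admits only finitely many $n$. If $L\le T+2$, then (5) is immediate. Otherwise there is a point of $\{t=T\}$ where $F\ge cT^2$, and its image satisfies (15). Lemma 7 now gives (5). ∎

## 6. Proof of Theorem 2(ii)

Now $M=\mathbb H^2$ and $\beta:=\beta(a)=\pi/n$. Necessarily $n\ge3$, so $\sinh^2a\ge1/3$. The margin $\delta$ of Section 5 is zero, and we verify (15) in a different way.

### Two standard estimates

First, $w$ is subharmonic, by the Bochner formula. Second, with $\Phi$ as in (12), whenever the unit disc about $z_0$ is relatively compact in $C_L$,
$$|\Phi(z_0)|\le w(z_0)\le16+\sup_{|z-z_0|<1}|\Phi|.\tag{16}$$

The first inequality in (16) is immediate. The second is Ahlfors' Schwarz lemma argument (compare [12] and [9]), which we recall. Let $J$ be the Jacobian of $u$ and $H_\pm=(w\pm2J)/4$. Then $H_+H_-=|\Phi|^2/16$, and
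$$\Delta\log H_\pm=2(H_\pm-H_\mp)$$
where $H_\pm>0$; see [11]. The function $\eta=4(1-|z-z_0|^2)^{-2}$ satisfies $\Delta\log\eta=2\eta$. At a positive maximum of $H_\pm/\eta$ we get $H_\pm-H_\mp\le\eta$, and hence $H_\pm\le\eta+|\Phi|/4$. Since $\eta\ge4=\eta(z_0)$, this gives $H_\pm(z_0)\le4+\frac14\sup|\Phi|$. Finally, $w=2(H_++H_-)$.

### The contradiction argument

Suppose (5) fails. Then there is a sequence of harmonic homeomorphisms $u_k:C_{L_k}\to A(a,b_k)$ with
$$b_k^2e^{-(n+1)L_k}\to0.\tag{17}$$
In particular $L_k\to\infty$. We usually omit the index $k$. Put
$$\mu^2=\int_0^5\langle w\rangle\,dt.$$
This is finite by (9), and $\mu^2\ge5\sinh^2a>1$. Since $w$ is subharmonic,
$$w\le2\mu^2\qquad(1\le t\le4).\tag{18}$$

**Step 1.** *After passing to a subsequence, for every $\Lambda>0$ there is $T_0\ge4$ such that $w\ge\Lambda^2\mu^2$ on $\{|t-T_0|\le1\}$ for all large $k$.*

Expand $\Phi=\sum_{j\in\mathbb Z}c_je^{jz}$, so that $|c_j|e^{jt}\le\langle w\rangle(t)$. By (18), $|c_j|\le2\mu^2e^{-j}$ for all $j$. By (9) and convexity of $U$,
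$$2\int_{L-2}^{L-1}\langle w\rangle\le U'(L-1)\le b^2.$$
Hence $|c_j|\le b^2e^{-j(L-2)}$ for $j\ge0$. By (17), the tail $\sum_{j>n}c_je^{jz}$ tends to zero locally uniformly. So a subsequence of $\Phi/\mu^2$ converges locally uniformly on $\{t>1\}$ to a function
$$\Psi=\sum_{j\le n}d_je^{jz}.$$

For $t>5$, inequality (7) with $v=\rho$, together with $G\ge\rho$ and (9), gives
$$\langle w\rangle\ge\tfrac14U\ge\tfrac12\mu^2(t-5).$$
Using (16) and passing to the limit, we obtain
$$\tfrac12(t-5)\le16+\max_{|\operatorname{Re}z-t|\le1}|\Psi|.$$
Thus $\Psi$ is unbounded as $t\to\infty$, and its highest nonzero coefficient has positive index. Consequently $|\Psi|\to\infty$ uniformly in $x$ as $t\to\infty$. Since $w\ge|\Phi|$, Step 1 follows.

Now fix $\phi$ and set
$$s=\cosh a\,\sinh\rho\,\cos(\theta-\phi)-\sinh a\,\cosh\rho.$$
On $\mathbb H^2$ this is a linear function in the hyperboloid model, so its Hessian is $s$ times the metric. On $C_L$ it therefore satisfies
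$$\Delta s=ws.$$
Also $s\le\sinh(\rho-a)$. Thus $s^+$ is subharmonic and tends to $0$ as $t\to0$, and $\sigma(t)=\max_xs^+(t,x)$ is nondecreasing.

**Step 2.** *There is an absolute constant $C_0$ such that $\sigma(3)\ge e^{-C_0\mu}$.*

Solve $\Delta h=wh$ on $\{1<t<3\}$ with boundary value $\sigma(3)$. By the maximum principle, $0\le h\le\sigma(3)$ and $h-s\ge0$.

The circle $t=2$ contains a point with $\theta=\phi$. There $s>0$, so $h-s\le\sigma(3)$. It also contains a point with $\theta=\phi+\pi$. There $h-s\ge\sinh2a>1$.

Rescale a disc of radius $1/\mu$ centred on this circle to unit size. By (18), the potential in the equation for $h-s$ then lies in $[0,2]$. So Harnack's inequality holds on the concentric disc of half the radius, with an absolute constant. A chain of $O(\mu)$ such discs gives
$$1\le\max_{t=2}(h-s)\le e^{C_0\mu}\min_{t=2}(h-s)\le e^{C_0\mu}\sigma(3).$$

**Step 3.** Take $\Lambda=C_0+3$ in Step 1, and put $T=T_0+1$. This number depends on neither $k$ nor $\phi$. For large $k$, the function
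$$\sigma(T)\,\frac{\cosh(\Lambda\mu(t-T_0))}{\cosh(\Lambda\mu)}$$
is a supersolution of $\Delta-w$ on $\{|t-T_0|\le1\}$, and it dominates $s$ on the boundary. Comparing at $t=T_0$ and using Step 2,
$$\sigma(T)\ge\sigma(T_0)\cosh(\Lambda\mu)\ge\tfrac12e^{3\mu}>2e.$$

Let $q$ be a point of the curve $u(T,\cdot)$ with $s(q)>2e$. Then $\rho(q)\ge a+1$. Write $\vartheta=|\theta(q)-\phi|$. Since $\cos\beta=\tanh a$, at $q$ we have
$$2e<s\le\cosh a\,\sinh\rho\,(\cos\vartheta-\cos\beta).$$
In particular $\vartheta<\beta$. Therefore
$$\cos\vartheta-\cos\beta\le(\beta-\vartheta)\sin\beta=\frac{\beta-\vartheta}{\cosh a},$$
and so $2e<\frac12e^{\rho(q)}(\beta-\vartheta)$. This is (15).

Lemma 7 now bounds $b_k^2e^{-(n+1)L_k}$ below by a positive constant for all large $k$. This contradicts (17) and completes the proof of Theorem 2. ∎

## 7. Positive curvature

On the unit sphere, the map $\rho=r(t)$, $\theta=x$ is harmonic when $r''=\sin r\cos r$. With $r(0)=a$ and $r'(0)=0$, it is a homeomorphism of $C_L$ onto $A(a,b)$ for $L=I(a,b)$. This proves the attainment claim in Theorem 3.

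For this map, $b-a\sim\frac12L^2\sin a\cos a$ as $L\to0$. So the third case of (1), as stated in the arXiv version of [8], fails for thin annuli. Theorem 3 replaces it.

*Proof of Theorem 3.* Suppose that a function $r:(0,L)\to(a,b)$ satisfies $r(0+)=a$ and
$$r''\ge\lambda^2\sin r\cos r\tag{19}$$
for some $\lambda>0$. Then $r'>0$ and $r'^2\ge\lambda^2(\sin^2r-\sin^2a)$, so $L\le I(a,b)/\lambda$. We construct such functions from the inequality $\Delta\rho\ge\sin\rho\cos\rho\,|\nabla\theta|^2$.

*The general bound.* Put $v=\tan\rho$, $V=v^2$ and $Z(V)=2V(1+V)/(1+3V)$. The chain rule gives
$$\Delta V\ge\frac{|\nabla V|^2}{Z(V)}+2V|\nabla\theta|^2\ge\frac{V_t^2}{Z(V)}+2(v_x^2+v^2\theta_x^2).$$
The function $Z$ is concave. For $m=\langle V\rangle$, the Cauchy–Schwarz and Jensen inequalities, together with (7), give
$$m''\ge\frac{m'^2}{Z(m)}+\frac m2.$$
Writing $m=\tan^2r$ turns this into (19) with $\lambda=\frac12$.

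*The sharp bound.* Put $g=-\log\cos\rho$ and $Q(g)=(1-e^{-2g})^{-1}=\sin^{-2}\rho$. Then
$$\Delta g\ge Q(g)|\nabla g|^2+\frac{|\nabla\theta|^2}{Q(g)}.$$
Now let $m=\langle g\rangle$. Since $1/Q$ is concave, the Cauchy–Schwarz and Jensen inequalities give
$$m''\ge Q(m)m'^2+\langle Q(g)g_x^2\rangle+\frac1{\langle Q(g)\rangle}.$$
If $\tan a\ge2$, then $1<Q\le5/4$ on $[-\log\cos a,\infty)$. On this interval $0<Q''=4Q(Q-1)(2Q-1)<2$. Taylor's formula and Wirtinger's inequality yield
$$\frac1{Q(m)}-\frac1{\langle Q(g)\rangle}\le\langle Q(g)\rangle-Q(m)\le\langle(g-m)^2\rangle\le\langle Q(g)g_x^2\rangle.$$
Hence $m''\ge Q(m)m'^2+1/Q(m)$. Writing $m=-\log\cos r$ turns this into (19) with $\lambda=1$. ∎
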